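\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Infinitesimal rigidity under dihedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the infinitesimally rigid plane bar-joint frameworks that are generic subject to the dihedral symmetry $\C_{nv}$, where $n$ is an odd prime and the group acts freely on the joints. The symmetry is incidental, so motions are not required to respect it. To our knowledge this is the first such characterisation for non-abelian groups. The conditions are combinatorial and can be checked in polynomial time. They also describe rigidity on the sphere for the paired groups $\C_{nv}$ and $\mathcal{D}_n$. The proof writes all blocks of the rigidity matrix as twists of a single weighted adjacency matrix and compares their determinants. An example shows that the same conditions are not sufficient when $n=15$.
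\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ in the plane consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\R^2$. An \emph{infinitesimal motion} is a map $u:V\to\R^2$ with
\begin{equation}\label{eq:motion}
\langle p_x-p_y,u_x-u_y\rangle=0\qquad(\{x,y\}\in E).
\end{equation}
It is \emph{trivial} if it is induced by an infinitesimal isometry, and $(G,p)$ is \emph{infinitesimally rigid} if it has no other motions. For generic $p$ this property is decided by the counts of Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}.

A symmetric framework is not generic, and one would like counts that apply when $p$ is only as generic as its symmetry allows. There are two versions of this problem. Under \emph{forced} symmetry only symmetric motions are considered. This version was solved for reflections, rotations and the groups $\C_{nv}$ with $n$ odd in \cite{JKT,MT}. Under \emph{incidental} symmetry all motions are considered. Schulze and Tanigawa \cite{ST} solved this version for $\C_s$, $\C_2$ and $\C_3$. It has also been solved for rotation groups of order $4$, $6$, or odd order below $1000$ \cite{Ik,IT,LS}. Clinch, Nixon, Schulze and Whiteley \cite{CNSW} showed how such results move to the sphere and between paired groups, and they list the remaining groups as open.

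The groups in these results on incidental symmetry are all cyclic. The rigidity matrix splits into one block for each irreducible representation \cite{KG,Sch}, and for an abelian group an edge orbit contributes at most one row to each block. For a dihedral group most blocks receive two rows from an edge orbit, built from the same coordinates. The ranks of these blocks no longer define matroids on the edge orbits.

We solve the incidental problem for $\C_{nv}$ when $n$ is an odd prime. The answer is stated in terms of the quotient gain graph (see Section~\ref{sec:back}). The \emph{deficiency} of a graph $F$ is $d(F)=2|V(F)|-|E(F)|$. A connected gain graph is \emph{balanced}, \emph{mirror}, \emph{cyclic} or \emph{dihedral} according as its gain group has order $1$, $2$, $n$ or $2n$. A gain graph is \emph{sparse} if every connected subgraph $F$ with an edge satisfies
\[
d(F)\geq\begin{cases}3&\text{if $F$ is balanced,}\\ 2&\text{if $F$ is mirror,}\\ 1&\text{otherwise,}\end{cases}
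\]
and it is \emph{tight} if it is sparse and has deficiency $1$. Sparse graphs are the independent sets of a matroid, whose circuits we simply call \emph{circuits}. A cyclic circuit is \emph{near-balanced} if it can be made balanced by splitting one vertex into two.

\begin{thm}\label{thm:main}
Let $n$ be an odd prime and let $(G,p)$ be a $\C_{nv}$-regular framework in $\R^2$, where the group acts freely on the vertices. Let $B$ be any maximal sparse spanning subgraph of the quotient gain graph, and for each edge $e\notin B$ let $C_e$ be the circuit in $B+e$. Then $(G,p)$ is infinitesimally rigid if and only if $B$ is tight and at least one of the following holds.
\begin{itemize}
\item[(a)] Some $C_e$ is dihedral.
\item[(b)] Some $C_e$ is mirror, and either $n=3$ or some $C_f$ is cyclic and not near-balanced.
\item[(c)] There are distinct $e,f$ such that $C_e$ and $C_f$ are mirror and no mirror subgraph of $B+e+f$ has deficiency $0$.
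\end{itemize}
\end{thm}

The main idea is a change of coordinates. Orient the bars so that two leave each joint, and write the direction of each bar as a combination of the two bars leaving its head. In terms of the coefficients, the block of a representation $\rho$ becomes $I-A_\rho$, where $A_\rho$ is a weighted adjacency matrix twisted by $\rho$. The weights are the same for all $\rho$ and are almost unconstrained. An unexpected flex then forces a polynomial identity between the determinants of different blocks, from which we can read off the gains of cycles.

Section~\ref{sec:back} contains background and treats tight graphs, and Section~\ref{sec:det} introduces the determinants. Sections~\ref{sec:cyc}, \ref{sec:dih} and \ref{sec:mir} deal with cyclic, dihedral and mirror circuits. In Section~\ref{sec:cons} we prove Theorem~\ref{thm:main}, transfer it to the sphere, and show that it fails for $n=15$. Composite $n$ and non-free actions are not settled here.

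\section{Rigidity of symmetric frameworks}\label{sec:back}

\subsection{Gain graphs}
Throughout, $n$ is an odd prime and $\Gamma=\C_{nv}$ is generated by the rotation through $2\pi/n$ and the reflection $s=\operatorname{diag}(1,-1)$. We identify rotations in $\Gamma$ with their angles, and these with elements of $\Z_n$. The rotation through $\pi/2$ is denoted by $J$.

Let $\Gamma$ act on $G$, freely on the vertices, and choose a representative of each vertex orbit. The \emph{quotient gain graph} has these representatives as vertices. It has an edge $e$ from $x$ to $y$ with \emph{gain} $\psi(e)\in\Gamma$ for each edge orbit $\Gamma\{x,\psi(e)y\}$. Reversing an edge inverts its gain, and changing representatives is called \emph{switching}. Conversely a gain graph $F$ has a \emph{cover} $\tilde F$. If $F$ is connected, its \emph{gain group} is the stabiliser of a component of $\tilde F$. Auxiliary gain graphs may have repeated edges, but never a loop with trivial gain.

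Balanced, mirror, cyclic and dihedral circuits have deficiency $2$, $1$, $0$ and $0$, respectively. A cyclic circuit $C$ is near-balanced precisely when some subgraph of $\tilde C$ contains one lift of each edge, two lifts of one vertex, and one lift of every other vertex. This notion comes from \cite{Ik,IT}.

A configuration $p$ is \emph{symmetric} if $p_{\gamma x}=\gamma p_x$ for all $\gamma\in\Gamma$. It is \emph{$\Gamma$-regular} if the system \eqref{eq:motion} has maximum rank among symmetric configurations. To prove Theorem~\ref{thm:main} we may therefore take $p$ to be \emph{generic}, meaning that the coordinates of the representatives are algebraically independent. We do so unless stated otherwise.

\subsection{Blocks}
For $k\in\Z$ let $\rho_k$ be the representation that multiplies rotation angles by $k$ and fixes $s$. The irreducible representations of $\Gamma$ are $1$, $\eps=\det$, $\tau=\rho_1$, and $\rho_j$ for $2\le j\le(n-1)/2$. The letter $j$ always denotes an integer in this range, so it occurs only when $n\geq5$. Note that $\rho_0=1\oplus\eps$ and $\rho_k\otimes\eps\cong\rho_k$.

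Let $\rho$ be a representation on $W$. A \emph{$\rho$-motion} of a gain graph $F$ is a map $u:V(\tilde F)\to\CC^2\otimes W$ that satisfies $u_{\gamma x}=(\gamma\otimes\rho(\gamma))u_x$ and the equations \eqref{eq:motion}. These equations now take values in $W$, and $\langle\cdot,\cdot\rangle$ is extended bilinearly. We write $\M_\rho(F)$ for the space of $\rho$-motions. The framework $(\tilde F,p)$ is infinitesimally rigid if and only if all $\rho$-motions are trivial for all irreducible $\rho$ \cite{KG,Sch}. The trivial ones form a line when $\rho$ is $\eps$ or $\tau$, and vanish for the other irreducible $\rho$.

We use the following result on forced mirror symmetry.

\begin{thm}[\cite{JKT,MT}]\label{thm:jkt}
Let $F$ have gains in $\{1,s\}$. At a generic configuration, the equations imposed by the edges of $F$ on $s$-symmetric velocities are independent if and only if every non-empty subgraph has deficiency at least $1$ and every balanced subgraph with an edge has deficiency at least $3$.
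\end{thm}

\subsection{Sparse graphs}
The next lemma is the plane case of Tanigawa's description of symmetric parallel redrawings \cite{Tan}. The argument is that of \cite{LY}.

\begin{lem}\label{lem:eps}
The equations defining $\M_\eps(F)$ are independent if and only if $F$ is sparse.
\end{lem}

\begin{proof}
A map $u$ is an $\eps$-motion if and only if $q=Ju$ is a symmetric configuration whose bars are parallel to those of $p$. For an edge $e$ from $x$ to $y$, let $L_e$ be the space of linear functions of $q$ spanned by the coordinates of $q_x-\psi(e)q_y$. The equation of $e$ spans the intersection of $L_e$ with the generic hyperplane of functions vanishing at $p$. By Lov\'asz's theorem on generic hyperplane sections \cite{Lov}, the equations are independent if and only if $|F'|\le\dim\sum_{e\in F'}L_e-1$ for all non-empty edge sets $F'$. A connected $F'$ spans a space of dimension $2|V(F')|$ minus the dimension of the fixed space of its gain group. This gives the stated counts.
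\end{proof}

In particular sparse graphs do form a matroid. We next show that a tight graph is pinned by one orbit of sliders, using the usual extension operations \cite{TW}.

\begin{lem}\label{lem:slider}
Let $B$ be tight, let $v\in V(\tilde B)$, and let $\ell\in\R^2$ be a non-zero vector with algebraic coordinates. If an infinitesimal motion $u$ of $(\tilde B,p)$ satisfies $\langle\gamma\ell,u_{\gamma v}\rangle=0$ for all $\gamma\in\Gamma$, then $u=0$.
\end{lem}

\begin{proof}
It suffices to find one symmetric $p$ with this property. We use induction on $|V(B)|$.

Suppose that $B$ is a single loop. Its gain is a rotation $g\ne1$. Choose $p_v$ so that $p_v-gp_v$ is parallel to $\ell$. The slider at $v$ and the bar $\{v,gv\}$ give $u_{gv}\perp\ell$, and the slider at $gv$ gives $u_{gv}\perp g\ell$. Hence $u_{gv}=0$, and the same applies throughout the orbit.

Otherwise every vertex of $B$ meets at least two edges, and the degrees sum to $4|V(B)|-2$. So either some $x$ outside the orbit of $v$ has degree at most $3$, or $v$ has degree $2$.

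If $x$ has degree $2$, apply induction to $B-x$ and place $x$ off the line through its neighbours. If $x$ has a loop with gain $g$ and one further neighbour $a$, apply induction to $B-x$ and choose $p_x$ with $p_x-p_a$ parallel to $p_x-gp_x$. The argument for a single loop then applies.

Suppose that $x$ has no loop and has three neighbours $a,b,c$ in $\tilde B$. They are not collinear. If every $\eps$-motion of $B-x$ preserved the three distances between them, then every such motion would extend to $B$. This is impossible, since the two spaces have dimensions $2$ and $1$. By Lemma~\ref{lem:eps} we may therefore assume that $B-x+ab$ is tight. Apply induction to it, and place $x$ on the line through $a$ and $b$, away from both.

Finally let $v$ have two neighbours $a,b$, and choose $p$ generically on the tight graph $B-v$. If $p_a-p_b$ is not parallel to $\ell$, put $p_v=p_a+\ell$. This transfers the slider to $a$, and induction applies. If $p_a-p_b=\mu\ell$, put $p_v=p_a+\eta J\ell$. Eliminating $u_v$ leaves the equation $\mu\langle\ell,u_b\rangle=\eta\langle J\ell,u_a-u_b\rangle$ and its translates. For small $\eta\neq0$ this is a small perturbation of the slider at $b$, and induction applies again.
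\end{proof}

Call $b=(b_e)\in(\CC^2)^{E(F)}$ \emph{geometric} if there is a complex symmetric configuration such that each $b_e$ is a non-zero multiple of $p_x-\psi(e)p_y$, where $e$ runs from $x$ to $y$.

\begin{cor}\label{cor:tight}
Let $B$ be tight.
\begin{itemize}
\item[(i)] The bars of $(\tilde B,p)$ are independent.
\item[(ii)] For every $\rho$, and for $v,\ell$ as above, $u\mapsto\langle\ell,u_v\rangle$ is an isomorphism $\M_\rho(B)\to W$. Hence restriction to a tight subgraph is an isomorphism on $\rho$-motions.
\item[(iii)] A generic $b$ is geometric, and comes from a generic configuration.
\end{itemize}
\end{cor}

\begin{proof}
The system in Lemma~\ref{lem:slider} is square, which gives (i) and (ii). The map sending $p$ to the directions of its bars has generic fibres of dimension $\dim\M_\eps(B)=1$. So its image has dimension $2|V(B)|-1=|E(B)|$.
\end{proof}

When all gains are rotations, we may work with one component of the cover, and (ii) holds equally for the characters of the rotation subgroup.

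\begin{lem}\label{lem:mirror}
Let $F$ be sparse with $d(F)=2$, and let $F+e$ be a mirror graph containing no balanced circuit. Then each component of the cover of $F+e$ is infinitesimally rigid.
\end{lem}

\begin{proof}
Take a component with stabiliser $\{1,s\}$. By Theorem~\ref{thm:jkt} its symmetric motions form a line. By Lemma~\ref{lem:eps} its antisymmetric motions have dimension at most $2$. The trivial motions account for both spaces.
\end{proof}

Put $\nu=(0,1)^T$, and let $l$ denote the first coordinate function. For $\rho\in\{1,\tau,\rho_j\}$ and a vertex $x$ of the cover, define
\[
\varphi_x(u)=l(\langle\nu,u_x\rangle).
\]
A $\rho$-motion $u$ preserves the length of $\{x,sx\}$ if and only if $\varphi_x(u)=0$.

\begin{cor}\label{cor:mirror}
Let $B$ be tight and let the circuit $C_e$ in $B+e$ be mirror. Let $v$ lie in a component of $\tilde C_e$ with stabiliser $\{1,s\}$. For $\rho\in\{1,\tau,\rho_j\}$, the space $\M_\rho(B+e)$ is the hyperplane $\varphi_v=0$ in $\M_\rho(B)$.
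\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:mirror} to $F=C_e-e$ twice, first adding $e$ and then adding instead a loop at $v$ with gain $s$. Both conditions on $u\in\M_\rho(B)$ say that $u$ is trivial on the component. Moreover $\varphi_v\neq0$ on $\M_\rho(B)$ by Corollary~\ref{cor:tight}(ii).
\end{proof}

\section{Twisted determinants}\label{sec:det}

\subsection{From directions to weights}\label{sec:weights}
Let $C$ be a cyclic or dihedral circuit. By Hall's theorem it has an orientation with all out-degrees equal to $2$. Every such orientation is strongly connected, since a proper vertex set with no edge leaving it would induce a subgraph of deficiency $0$. Fix one. For $b\in(\CC^2)^{E(C)}$ let $R_\rho(b)$ be the square matrix of the map
\[
u\longmapsto\big(\langle b_e,u_x-u_{\psi(e)y}\rangle\big)_{e=(x,y)}
\]
on equivariant velocities, and put $P_\rho(b)=\det R_\rho(b)$. This polynomial is homogeneous of degree $\dim\rho$ in each $b_e$.

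\begin{lem}\label{lem:P}
The polynomial $P_\eps$ is irreducible, and its zero set is the closure of the set of geometric $b$. Hence $\M_\rho(C)\ne0$ if and only if $P_\eps$ divides $P_\rho$.
\end{lem}

\begin{proof}
Fix an edge $e$ and choose $b$ generically on the tight graph $C-e$. By Corollary~\ref{cor:tight}(iii) these directions come from a generic $p$, and $\M_\eps(C-e)$ is spanned by $Jp$. So $P_\eps(b)=0$ exactly when $b_e$ is parallel to the bar $e$. The geometric $b$ therefore form a dense subset of an irreducible hypersurface whose equation divides $P_\eps$ and involves every $b_e$. The result follows because $P_\eps$ has degree $1$ in each $b_e$.
\end{proof}

The \emph{line digraph} $D$ has the edges of $C$ as nodes. It has an arc $ef$, with gain $\psi(e)$, whenever the head of $e$ is the tail of $f$. It is strongly connected and has the same gain group as $C$. Give each arc a \emph{weight} $\alpha_{ef}$, let $A_\rho$ be the block matrix with blocks $\alpha_{ef}\rho(\psi(e))$, and put
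\[
Z_\rho=\det(I-A_\rho).
\]
We use the same notation for any digraph with gains. Such determinants are familiar as edge $L$-functions of graphs \cite{StT}. The \emph{row} of a node consists of the weights of the arcs leaving it. The polynomial $Z_\rho$ has degree at most $\dim\rho$ in each row, with equality if the digraph is strongly connected.

Suppose that at each vertex the two outgoing vectors $b_f,b_{f'}$ are independent. Then there are unique weights $\alpha(b)$ with
\begin{equation}\label{eq:weights}
b_e=\sum_f\alpha_{ef}\,\psi(e)b_f\qquad(e\in E(C)).
\end{equation}
The quantities $\xi_e=\langle b_e,u_x\rangle\in W$, where $x$ is the tail of $e$, are coordinates on the equivariant velocities. By \eqref{eq:weights} we have $R_\rho(b)u=(I-A_\rho)\xi$. Hence
\begin{equation}\label{eq:PZ}
P_\rho(b)=\Delta(b)^{\dim\rho}Z_\rho(\alpha(b)),
\end{equation}
where $\Delta(b)$ is, up to sign, the product of the determinants $\det(b_f,b_{f'})$. Note that \eqref{eq:weights} says that $b\in\ker(I-A_\tau)$.

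\subsection{Alternating cycles}\label{sec:alt}
Let $D$ be any strongly connected digraph with gains and at least one arc. Form a bipartite multigraph $\mathcal H$ with two copies of each node. It has an edge from the first copy of $e$ to the second copy of $f$ for each arc $ef$, and a \emph{diagonal} edge of gain $1$ between the two copies of each node. The graph $\mathcal H$ is connected, and each of its edges lies in a perfect matching.

Let $X_\rho$ be obtained from $I-A_\rho$ by giving each diagonal edge its own variable. Then $\det X_\rho$ is the homogenisation of $Z_\rho$ in each row, to degree $\dim\rho$. An \emph{alternating cycle} is a component of the symmetric difference of two perfect matchings $M,M'$. Suppose that the cycles of $M\triangle M'$ have rotation gains $\phi_1,\dots,\phi_r$. Setting all variables outside $M\cup M'$ to zero gives
\begin{equation}\label{eq:face}
\det X_{\rho_k}=m\prod_{i=1}^r\big(y_i^2-2\cos(k\phi_i)\,y_iy_i'+y_i'^2\big).
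\end{equation}
Here $m$ is a signed monomial, and $y_i,y_i'$ are signed products of the variables on the two halves of the $i$th cycle. None of these depends on $k$.

Let $\hat D$ be the quotient of the cover of $D$ by the rotation subgroup. It is a double cover of $D$ with gains in $\Z_n$. If the representatives are taken to be $x$ and $sx$, then the two lifts of an arc have opposite gains. The following lemma is the combinatorial part of Kenyon's double-dimer expansion \cite{Ken}.

\begin{lem}\label{lem:dimer}
For every family of disjoint directed cycles in $\hat D$, there are perfect matchings $M,M'$ of $\mathcal H$ such that the cycles of $M\triangle M'$ have rotation gains $\phi_1,\dots,\phi_r$ and the family has total gain $\sum\pm\phi_i$.
\end{lem}

\begin{proof}
Complete the family with diagonal edges to a perfect matching of the double cover of $\mathcal H$. Its projection has degree $2$ at every vertex, so it consists of doubled edges and even cycles. Write it as $M+M'$. A doubled edge contributes $0$ to the total gain. On a cycle, the two lifted edges at each vertex lie on different sheets. Replacing the lifts of the $M$-edges by their other lifts therefore gives a closed lift of the cycle. So the gain of the cycle is a rotation. The $M$-edges are traversed backwards and their gains have changed sign, so its angle is, up to sign, the contribution of the cycle to the total gain.
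\end{proof}

\begin{lem}\label{lem:irr}
Suppose that the gain group of $D$ contains a non-trivial rotation. Then some alternating cycle has a non-trivial rotation as its gain. Moreover $Z_\tau$ is irreducible over $\R$ and does not divide $Z_{\rho_j}$.
\end{lem}

\begin{proof}
Some closed directed walk has a non-trivial rotation as its gain. It lifts to a closed walk in $\hat D$, so $\hat D$ has a directed cycle with non-zero gain. By Lemma~\ref{lem:dimer} there are perfect matchings $M,M'$ that differ in a single cycle, with rotation gain $\phi\neq0$.

Let $\Phi$ be a real factor of $\det X_\tau$. Since $\det X_\tau$ is homogeneous of degree $2$ in the variables at each vertex of $\mathcal H$, the factor $\Phi$ is homogeneous at each vertex too. Its restriction to any perfect matching is a non-zero monomial, so its degrees at the two ends of any edge agree. As $\mathcal H$ is connected, $\Phi$ has the same degree at every vertex.

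Suppose that this degree is $1$. Then the restriction of $\Phi$ to $M\cup M'$ is a binomial, and it vanishes at a real point with no zero coordinate. By \eqref{eq:face} this is not true of $\det X_\tau$. So the degree is $0$ or $2$, and $Z_\tau$ is irreducible over $\R$.

If $Z_\tau$ divided $Z_{\rho_j}$, then degrees and constant terms would force equality. This contradicts \eqref{eq:face}, since $\cos j\phi\neq\cos\phi$.
\end{proof}

We need one arithmetic fact.

\begin{lem}\label{lem:sine}
Let $\theta,\theta'\in\Z_n$ be non-zero angles with $\sin j\theta/\sin\theta=\pm\sin j\theta'/\sin\theta'$. Then $\theta'=\pm\theta$.
\end{lem}

\begin{proof}
Expand $\sin j\theta\sin\theta'=\pm\sin j\theta'\sin\theta$ as an integer relation between $n$th roots of unity. Its coefficients sum to zero. Since $n$ is prime, the coefficients of any such relation are all equal, so they all vanish. Hence the sets $\{\pm j\theta\pm\theta'\}$ and $\{\pm j\theta'\pm\theta\}$ coincide. Squaring their elements in the field $\Z_n$ and adding the two distinct values gives $j^2\theta^2+\theta'^2=j^2\theta'^2+\theta^2$. As $j^2\neq1$ in $\Z_n$, the result follows.
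\end{proof}

\section{Cyclic circuits}\label{sec:cyc}

In this section $n\geq5$, and all gains are switched to be rotations and written additively. For $n<1000$, Theorem~\ref{thm:cyc} below follows from the known results on rotation groups \cite{Ik,LS}. We give a proof for all primes, since its combinatorial part is also needed for dihedral circuits.

Orient a cyclic circuit $C$ with out-degrees $2$. An edge set is \emph{Eulerian} if it has equal in-degree and out-degree at each vertex. We call $C$ \emph{narrow} if the total gains of its Eulerian sets, including the empty set, take at most three values. Any other orientation with out-degrees $2$ is obtained by reversing an Eulerian set. This translates the set of values, so narrowness does not depend on the orientation.

\begin{lem}\label{lem:lift}
Let $F$ be a connected digraph with gains in $\Z_n$, in which every vertex has equal in-degree and out-degree. Suppose that the total gain is $2$ and that every Eulerian set has gain $0$, $1$ or $2$. Then, after switching, the gains are the residues of non-negative integers with sum $2$.
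\end{lem}

\begin{proof}
We use induction on $|E(F)|-|V(F)|$. The result is clear for a cycle. Otherwise, take a vertex that an Euler tour visits more than once, and split one of the visits off. This replaces the vertex by two vertices $P,Q$ and keeps the graph connected. By induction the new graph has non-negative integer gains with sum $2$, after a switching which changes the gain of paths from $P$ to $Q$ by some $\delta\in\Z_n$.

Let $a$ and $a'$ be the least integer gains of directed paths from $P$ to $Q$ and from $Q$ to $P$. The Euler tour shows that $0\le a+a'\le2$. These paths are Eulerian sets of $F$, so $a-\delta$ and $a'+\delta$ are congruent to integers $c,c'\in\{0,1,2\}$. As $n\geq5$, we have $c+c'=a+a'$.

Represent $\delta$ by the integer $a-c$, undo this amount of switching at $Q$, and identify $P$ with $Q$. We obtain integer gains on $F$ with sum $2$. Every directed cycle has non-negative gain, because paths from $P$ to $Q$ now have gain at least $c$, and paths from $Q$ to $P$ have gain at least $c'$. Switching by a shortest path potential makes every gain non-negative.
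\end{proof}

\begin{prop}\label{prop:narrow}
Every narrow cyclic circuit is near-balanced.
\end{prop}

\begin{proof}
We use induction on $|V(C)|$. If $C$ has more than one vertex, then every vertex meets at least three edges. Hence $C$ is $4$-regular or has a loopless vertex of degree $3$.

Suppose that $C$ is $4$-regular. Reversing an Eulerian set of gain $a$ changes the total gain of the orientation by $-2a$. So the total gains of the orientations with out-degrees $2$ take two or three values. These are closed under negation, so they lie in $\{0,\pm h\}$, where $h\neq0$ is one of them. Take an orientation with total gain $h$, and rescale the gains so that $h=2$. Every Eulerian set then has gain $0$, $1$ or $2$. By Lemma~\ref{lem:lift} we may assume that all but at most two edges have gain $0$. If $|V(C)|\geq2$ this contradicts the count for balanced subgraphs. If $|V(C)|=1$, then $C$ consists of two equal loops and is near-balanced.

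Now let $x$ have degree $3$, with neighbours $a,b,c$ in the cover, and put $B=C-x$. Then $B$ is tight. Let $C'$ be the circuit in $B+ab$. Orient $B+ab$ with out-degrees $2$, subdivide $ab$ by $x$, and direct the third edge from $x$ to $c$. This is an orientation of $C$ with out-degrees $2$, and every Eulerian set of $C'$ gives one of $C$ with the same gain. So $C'$ is balanced or narrow, and in the latter case it is near-balanced by induction. Either way, $a$ and $b$ lie in a subgraph of $\tilde B$ of deficiency $3$. The same holds for the other two pairs.

By Corollary~\ref{cor:tight}(i), $\tilde B$ satisfies the Laman counts. So the union of these three subgraphs has deficiency $3$. Let $K$ be the maximal subgraph of deficiency $3$ containing it. Distinct maximal subgraphs of this kind share no edge. So if $K$ contained two lifts of one edge, it would be invariant under all rotations, and $n$ would divide $d(K)=3$.

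Hence $K+x$, which has deficiency $2$, contains at most one lift of each edge of $C$. Its projection has deficiency $2-2r$, where $r$ is the number of vertices lost in the projection. If $r=0$ the projection is balanced, which is impossible in a cyclic circuit. So $r=1$, the projection is all of $C$, and $C$ is near-balanced.
\end{proof}

\begin{thm}\label{thm:cyc}
If a cyclic circuit $C$ is not near-balanced, then $\M_{\rho_j}(C)=0$.
\end{thm}

\begin{proof}
Suppose that $\M_{\rho_j}(C)\neq0$. We show that $C$ is narrow.

The counts and Edmonds' covering theorem \cite{Edm} partition $C$ into two bases of the frame matroid. These are spanning subgraphs in which each component has exactly one cycle, and that cycle is unbalanced. Orient each of them with out-degrees $1$. Then $C$ has two edge-disjoint directed cycles with non-zero gains, say $2\theta_1$ and $2\theta_2$.

Let $\chi(\theta)=e^{i\theta}$. On rotations $\rho_j$ is the sum of the conjugate characters $\chi^{j}$ and $\chi^{-j}$, and $\eps=1$. By Lemma~\ref{lem:P} we have $P_{\chi^j}=\kappa P_1$ for a constant $\kappa$. By \eqref{eq:PZ}, $Z_{\chi^j}-\kappa Z_1$ vanishes at every $\alpha(b)$.

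Diagonalise $\tau$ as $\chi\oplus\chi^{-1}$, and scale each $b_e$ to the form $(1,\beta_e)$. Then $\alpha(b)$ lies in the affine space $\mathcal S$ defined by $\chi(\psi(e))\sum_f\alpha_{ef}=1$ for all $e$. This space has one coordinate for each edge, and each $Z_{\chi^k}$ is multi-affine on it.

Let $\beta$ be generic. By Corollary~\ref{cor:tight}, the matrix $I-A_{\chi^{-1}}$ with the row of any edge $e$ deleted has a one-dimensional kernel, spanned by $\beta$. So the points $\alpha(b)$ are dense in an irreducible hypersurface of $\mathcal S$, on which $Z_{\chi^{-1}}$ vanishes. The two successors of $e$ have different values of $\beta$, so changing the $e$-coordinate alone makes $Z_{\chi^{-1}}$ non-zero. The equation of the hypersurface therefore involves every coordinate, and so it is $Z_{\chi^{-1}}$. Hence, for a constant $\lambda$,
\[
Z_{\chi^j}=\kappa Z_1+\lambda Z_{\chi^{-1}}\qquad\text{on }\mathcal S.
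\]

Take $r\geq1$ disjoint directed cycles in the line digraph, and let $z_1,\dots,z_r$ be the values of $\chi$ on their gains. By strong connectivity we can choose one arc out of each node so that these are the only cycles. As in Forman's formula \cite{For}, evaluation at the point of $\mathcal S$ supported on these arcs gives
\[
\prod_i(1-z_i^{j-1})=\kappa\prod_i(1-z_i^{-1})+\lambda\prod_i(1-z_i^{-2}).
\]
Expanding the products and using induction on $r$, we find that $z=z_1\cdots z_r$ satisfies
\begin{equation}\label{eq:trinomial}
z^j=\kappa+\mu z+\lambda z^{-1},\qquad\text{where }\mu=1-\kappa-\lambda.
\end{equation}
So the gain of every Eulerian set gives a solution of \eqref{eq:trinomial}.

Translate all angles by $-\theta_1-\theta_2$. This preserves the form of \eqref{eq:trinomial}, and we keep the names of its coefficients. The angles $\pm(\theta_1+\theta_2)$ and $\pm(\theta_1-\theta_2)$ are now solutions. Whenever $\theta$ and $-\theta$ are both solutions,
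\begin{equation}\label{eq:odd}
\sin j\theta=(\mu-\lambda)\sin\theta.
\end{equation}
Since $\theta_1,\theta_2\neq0$, Lemma~\ref{lem:sine} shows that exactly one of $\theta_1\pm\theta_2$ is zero. So there are three solutions $0,\pm\theta$, and they force $\kappa,\mu,\lambda$ to be real. Every solution then satisfies \eqref{eq:odd}, and by Lemma~\ref{lem:sine} there are no others in $\Z_n$. Thus $C$ is narrow, and Proposition~\ref{prop:narrow} completes the proof.
\end{proof}

\section{Dihedral circuits}\label{sec:dih}

For a dihedral circuit $C$, let $\hat C$ be the quotient of $\tilde C$ by the rotation subgroup. It is a connected double cover of $C$ with gains in $\Z_n$.

\begin{lem}\label{lem:double}
The graph $\hat C$ is a cyclic circuit and is not near-balanced.
\end{lem}

\begin{proof}
For a non-empty proper subgraph $X$ of $\hat C$, let $F_i$ be the subgraph of $C$ formed by the vertices and edges with at least $i$ lifts in $X$. Then $d(X)=d(F_1)+d(F_2)$. Each term is positive unless $F_i$ is empty or equal to $C$. Since $\hat C$ is connected, we cannot have both $F_1=C$ and $F_2=\emptyset$. So $d(X)\geq1$.

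Suppose that $X$ is connected and balanced, has an edge, and has $d(X)\le2$. Then $F_2\neq\emptyset$, as otherwise $F_1$ would violate the count for balanced subgraphs. The preimage of $F_2$ is balanced, so each component of $F_2$ is balanced or mirror and has deficiency at least $2$. Hence $F_2$ is connected and $F_1=C$. Lift $X$ to a copy $X^*$ in $\tilde C$. Since $F_2$ is connected, the two lifts in $X^*$ of each vertex of $F_2$ differ by one and the same reflection $s'$. Then $X^*\cup s'X^*$ is a component of $\tilde C$, contradicting the assumption that $C$ is dihedral. So $\hat C$ is a cyclic circuit.

Suppose that splitting a vertex $x$ of $\hat C$ gives a balanced graph $K$, so that $d(K)=2$. Let $\bar x$ be the other vertex in the fibre of $x$. By symmetry $\hat C-\bar x$ is balanced, so $\bar x$ separates the two copies of $x$ in $K$. Thus $K$ is the union of two graphs that meet only in $\bar x$ and each contain one copy of $x$. Both are isomorphic to balanced subgraphs of $\hat C$. This gives $d(K)\geq3+3-2$, a contradiction.
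\end{proof}

\begin{thm}\label{thm:dih}
If $C$ is a dihedral circuit, then $(\tilde C,p)$ is infinitesimally rigid.
\end{thm}

\begin{proof}
We first show that $\ker R_\tau(b)$ is a line for generic $b$. It contains the invariant translation, and for each edge $e$ it is contained in the two-dimensional kernel of the equations of $C-e$. Suppose that it has dimension $2$. Then it does not depend on $b_e$, so its elements have equal velocities at the two ends of $e$. This holds for every $e$, and $\tilde C$ is connected, so its elements are invariant translations. These form only a line, a contradiction.

It follows that the generic fibres of $b\mapsto\alpha(b)$ have dimension $1$. The closure of the image is therefore an irreducible hypersurface, defined over $\R$, on which $Z_\tau$ vanishes. By Lemma~\ref{lem:irr} its equation is $Z_\tau$. Thus
\begin{equation}\label{eq:ideal}
\text{a polynomial that vanishes at every $\alpha(b)$ is a multiple of $Z_\tau$.}
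\end{equation}

Rotating all velocities by $J$ shows that $R_\rho(Jb)$ and $R_{\rho\otimes\eps}(b)$ are equivalent. In particular $P_1(b)=\pm P_\eps(Jb)$, so $P_1$ is irreducible. We now treat the irreducible representations in turn. The case of $\eps$ follows from Lemma~\ref{lem:eps}.

\smallskip\noindent\emph{The trivial representation.} This case is also covered by \cite{JKT}. If $\M_1(C)\ne0$, then $P_1$ is a constant multiple of $P_\eps$ by Lemma~\ref{lem:P}. By \eqref{eq:PZ} and \eqref{eq:ideal}, some $Z_1-cZ_\eps$ is a multiple of $Z_\tau$. It has degree at most $1$ in each row, so it is zero. Restricting to a directed cycle with reflection gain gives $1-y=c(1+y)$ identically in $y$, which is absurd. Hence $\M_1(C)=0$, and $P_1$ and $P_\eps$ are coprime.

\smallskip\noindent\emph{The representation $\tau$.} Suppose that $\dim\M_\tau(C)\geq2$. Then the submaximal minors of $R_\tau(b)$ vanish on $\{P_\eps=0\}$. Since $\tau\otimes\eps\cong\tau$, they also vanish on $\{P_1=0\}$. Each of them has degree $1$ in some $b_e$ and is divisible by $P_1P_\eps$, so it is zero. This contradicts the first paragraph of the proof.

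\smallskip\noindent\emph{The representation $\rho_j$.} Suppose that $\M_{\rho_j}(C)\neq0$. In the same way, $P_{\rho_j}$ is divisible by $P_1P_\eps$, and by comparing degrees $P_{\rho_j}=\kappa P_1P_\eps$ for a constant $\kappa$. By \eqref{eq:PZ} and \eqref{eq:ideal},
\begin{equation}\label{eq:pencil}
Z_{\rho_j}=\kappa Z_{\rho_0}+\lambda Z_{\rho_1}.
\end{equation}
Here $\lambda$ is constant by degrees, and $\kappa+\lambda=1$ by comparing constant terms.

Apply \eqref{eq:face} to an alternating cycle with rotation gain $\phi\neq0$. One exists by Lemma~\ref{lem:irr}. We obtain
\[
1-\cos j\phi=\lambda(1-\cos\phi).
\]
Hence $\kappa\lambda\neq0$. By Lemma~\ref{lem:sine}, applied to $\phi/2\in\Z_n$, the angle $\phi$ is the same up to sign for all such cycles.

Suppose that two perfect matchings differ in two such cycles and no others. Let $q_k$ and $q_k'$ be the corresponding factors in \eqref{eq:face}. Then \eqref{eq:pencil} gives
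\[
q_j=\kappa q_0+\lambda q_1,\qquad q_j'=\kappa q_0'+\lambda q_1',\qquad q_jq_j'=\kappa q_0q_0'+\lambda q_1q_1'.
\]
These imply $\kappa\lambda(q_0-q_1)(q_0'-q_1')=0$, which is false. So a symmetric difference of perfect matchings contains at most one cycle with non-zero rotation gain.

The digraph $\hat D$ is the line digraph of $\hat C$. By Lemma~\ref{lem:dimer}, every Eulerian set of $\hat C$ has gain $0$ or $\pm\phi$. So $\hat C$ is narrow, contradicting Proposition~\ref{prop:narrow} and Lemma~\ref{lem:double}.
\end{proof}

\section{Pairs of mirror circuits}\label{sec:mir}

Let $\rho=\rho_j$ and let $B$ be tight. By Corollary~\ref{cor:mirror}, a mirror circuit removes one of the two dimensions of $\M_\rho(B)$. We must decide when two mirror circuits remove the same one.

Fix a non-zero $u\in\M_\rho(B)$ and put
\[
K=\{x\in V(\tilde B):\varphi_x(u)=0\}.
\]
This set is invariant under $s$. By Corollary~\ref{cor:tight}(iii) we may scale the bar vectors so that they form a generic $b$. For $v,w\in K$, the functionals $\varphi_v$ and $\varphi_w$ are non-zero and proportional on $\M_\rho(B)$. So there are a unique $c\neq0$ and unique covectors $\omega_e\in W^*$ such that, for all equivariant velocities $u'$,
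\begin{equation}\label{eq:stress}
\varphi_v(u')-c\,\varphi_w(u')=\sum_{e=(x,y)\in E(B)}\omega_e\big(\langle b_e,u'_x-u'_{\psi(e)y}\rangle\big).
\end{equation}
Extend $\omega$ to the edges of $\tilde B$ by $\omega_{\gamma e}=\omega_e\circ\rho(\gamma)^{-1}$, and denote the result by $\omega^{vw}$. We call it \emph{pure} at a vertex of $\tilde B$ if its value on every edge at that vertex is a multiple of $l$.

\begin{lem}\label{lem:pure}
If $v,w\in K$ lie in different orbits, then $\omega^{vw}$ is pure at $v$.
\end{lem}

\begin{proof}
Take $v$ and $w$ as representatives. Orient $B$ so that one edge $f_v$ leaves $v$ and two edges leave every other vertex. Let $f,f'$ be the edges leaving $w$, and let $E_v$ be the set of edges entering $v$.

Use $\nu$ as a second outgoing direction at $v$, and define weights as in \eqref{eq:weights}. For $e\in E_v$ this reads $b_e=\psi(e)(\alpha_{ef_v}b_{f_v}+\beta_e\nu)$. The matrix $A_\rho$ involves only the weights $\alpha$. With $\xi_0=\langle\nu,u_v\rangle$, the equations of motion become
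\begin{equation}\label{eq:source}
(I-A_\rho)\xi=\sum_{e\in E_v}\beta_e\,\iota_e\big(\rho(\psi(e))\xi_0\big),
\end{equation}
where $\iota_e$ places a vector in the block of $e$. By Corollary~\ref{cor:tight}(ii), $I-A_\rho$ is invertible, and so is $I-A_\tau$.

The vector $b$ solves \eqref{eq:source} for $\tau$ with $\xi_0=\nu$. So $b$ is a rational function of the $2|E(B)|$ weights $\alpha,\beta$, which are therefore algebraically independent. As $\varphi_v(u)=0$, we may scale $u$ so that it too has $\xi_0=\nu$. For $g\in\{f,f'\}$ write
\[
Z_\rho\,l(\xi_g)=y^\rho_g=\sum_{e\in E_v}\beta_eY^\rho_{ge},\qquad
Z_\tau\,l(b_g)=y^\tau_g=\sum_{e\in E_v}\beta_eY^\tau_{ge}.
\]
Up to sign, $Y^\rho_{ge}$ is the determinant of $I-A_\rho$ bordered by one row and by a column supported in the block of $e$. So it is a real polynomial in $\alpha$ of degree at most $1$ in $\alpha_{ef_v}$. The same holds for $\tau$.

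The vector $\nu$ is a multiple of $l(b_{f'})b_f-l(b_f)b_{f'}$. Hence $\varphi_w$ is a multiple of $l(b_{f'})l(\xi_f)-l(b_f)l(\xi_{f'})$, and the condition $\varphi_w(u)=0$ becomes
\begin{equation}\label{eq:cross}
y^\rho_f\,y^\tau_{f'}=y^\rho_{f'}\,y^\tau_f.
\end{equation}

\smallskip\noindent\emph{Claim. The linear forms $y^\tau_f$ and $y^\tau_{f'}$ in $\beta$ are proportional over $\R(\alpha)$.}

Suppose not. Then \eqref{eq:cross} gives $Y^\rho_{ge}=rY^\tau_{ge}$ for all $g,e$, with a single $r\in\R(\alpha)$. The Galois automorphism that fixes $i$ and raises $n$th roots of unity to the power $j$ takes $\tau$ to $\rho$, and hence $Y^\tau$ to $Y^\rho$. So $r\neq0$.

Let $D_0$ be the part of the line digraph that can be reached from $f_v$. Its nodes are the edges of a subgraph of deficiency $1$, so its gain group contains a non-trivial rotation. Every vertex of $B$ can reach $v$, since no subgraph has deficiency $0$. So $D_0$ is strongly connected, and no arc leaves it.

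We show that the column $(Y^\tau_{fe},Y^\tau_{f'e})$ is non-zero for some $e\in E_v\cap D_0$. Otherwise $Y^\tau_{ge'}\neq0$ for some $g$ and some $e'\in E_v\setminus D_0$, and then $g\notin D_0$. The weights $\beta_{e'}$ and $\alpha_{e'f_v}$ enter $l(b_g)$ through a term $\eta(\beta_{e'}\nu+\alpha_{e'f_v}b_{f_v})$, where the covector $\eta\neq0$ depends only on weights of arcs outside $D_0$. The vector $b_{f_v}$ depends only on weights attached to nodes of $D_0$. It is linear in the $\beta_e$ with $e\in E_v\cap D_0$, and its two coordinates are algebraically independent. Hence $\eta(b_{f_v})\neq0$, and $l(b_g)$ involves one of these $\beta_e$ after all.

Fix such an $e$, and fix $g$ with $Y^\tau_{ge}\neq0$. Choose $e'\in E_v$ so that the columns $e$ and $e'$ of $Y^\tau$ are independent. By Sylvester's determinant identity,
\[
Y^\rho_{fe}Y^\rho_{f'e'}-Y^\rho_{fe'}Y^\rho_{f'e}=Z_\rho N_\rho,
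\]
where $\pm N_\rho$ is the determinant of $I-A_\rho$ with both borders attached. It too has degree at most $1$ in $\alpha_{ef_v}$. Comparing with the same identity for $\tau$, we obtain
\[
Z_\rho N_\rho\,(Y^\tau_{ge})^2=Z_\tau N_\tau\,(Y^\rho_{ge})^2\neq0.
\]
Let $\Phi$ be the polynomial $Z_\tau$ of the digraph $D_0$. It divides the right-hand side. By Lemma~\ref{lem:irr} it is irreducible over $\R$, and it has degree $2$ in $\alpha_{ef_v}$. So it divides neither $N_\rho$ nor $Y^\tau_{ge}$. Finally, $Z_\rho$ is the product of the corresponding polynomial for $D_0$ and a polynomial in the other weights. So $\Phi$ does not divide $Z_\rho$, again by Lemma~\ref{lem:irr}. This contradiction proves the claim.

\smallskip
By the claim, the ratio of $l(b_f)$ and $l(b_{f'})$ does not depend on $\beta$. So \eqref{eq:cross} gives
\begin{equation}\label{eq:each}
l(b_{f'})Y^\rho_{fe}-l(b_f)Y^\rho_{f'e}=0\qquad(e\in E_v).
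\end{equation}
Write \eqref{eq:stress} in the coordinates $\xi$ and $\xi_0$. Since $\varphi_v=l(\xi_0)$, we get $\omega(I-A_\rho)=-c\,\varphi_w$. Thus \eqref{eq:each} says that $\omega_e\circ\rho(\psi(e))$ annihilates $\nu$, that is, it is a multiple of $l$. This covector is the value of $\omega$ on the lift of $e$ that enters $v$. The functional $\varphi_w$ does not involve $\xi_{f_v}$, so $\omega_{f_v}=\sum_{e\in E_v}\alpha_{ef_v}\,\omega_e\circ\rho(\psi(e))$ is also a multiple of $l$.
\end{proof}

\begin{thm}\label{thm:mir}
Let $B$ be tight, and let $e,f$ be distinct edges such that $C_e$ and $C_f$ are mirror. Then $\M_{\rho_j}(B+e+f)\neq0$ if and only if some mirror subgraph of $B+e+f$ has deficiency $0$.
\end{thm}

\begin{proof}
Such a subgraph $F$ contains both $e$ and $f$. By Lemma~\ref{lem:mirror}, applied to $F-e-f$ and $e$, every motion of $B+e$ is trivial on each component of the cover of $F-f$. If $F-f$ is connected and mirror, its components have the same vertex sets as those of $\tilde F$, so the motion preserves $f$. This is indeed the case, since $F-f$ has deficiency $1$, contains the mirror circuit $C_e$, and has no other component. So $\M_{\rho_j}(B+e+f)=\M_{\rho_j}(B+e)$, which is non-zero by Corollary~\ref{cor:mirror}.

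Conversely, let $u$ be a non-zero element of this space, and define $K$ as above. Choose components of $\tilde C_e$ and $\tilde C_f$ with stabiliser $\{1,s\}$, and vertices $v$ and $w$ in them. Both components lie in $K$, by Corollary~\ref{cor:mirror}.

\smallskip\noindent\emph{Step 1: if $y,\gamma y\in K$ then $\gamma\in\{1,s\}$.}
Add to $B$ a new vertex $y^*$ joined to $y$ and $sy$. The new graph is tight and $u$ extends to it. Since $u$ preserves the length of $\{y,sy\}$, it moves $y,sy,y^*,sy^*$ rigidly, so $\varphi_{y^*}(u)=0$. Consider $\omega=\omega^{\gamma y,y^*}$. Comparing the coefficients of $u'_{y^*}$ in \eqref{eq:stress} shows that its value on $\{y^*,y\}$ is a non-zero multiple of $l$. Its value on $\{\gamma y^*,\gamma y\}$ is therefore a non-zero multiple of $l\circ\rho(\gamma)^{-1}$. By Lemma~\ref{lem:pure} it is also a multiple of $l$. Hence $\gamma\in\{1,s\}$.

\smallskip\noindent\emph{Step 2: $B$ has a subgraph $F'$ of deficiency $2$ that contains the orbits of $v$ and $w$ and has a lift in $K$.}
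If $v$ and $w$ lie in the same orbit, take a single vertex. Otherwise put $\omega=\omega^{vw}$. By Lemma~\ref{lem:pure}, $\omega$ is pure at $v$ and $w$, and hence at $sv$ and $sw$. By Step 1, any other $z\in K$ lies in a third orbit. Since $\omega$ is a linear combination of $\omega^{zv}$ and $\omega^{zw}$, it is pure at $z$ as well.

As $b$ is generic, \eqref{eq:stress} is an identity between rational functions of $b$. Differentiate it with respect to the direction of one edge $\{z,z'\}$, and evaluate at $u'=u$. All terms but one vanish, and we find that $\omega_{\{z,z'\}}$ annihilates $u_z-u_{z'}$. So if $z\in K$ and $\omega_{\{z,z'\}}\neq0$, then $l$ annihilates $u_z-u_{z'}$, and $z'\in K$.

Hence the component $X$ of the support of $\omega$ that contains $v$ lies in $K$. Let $F$ be its projection. It contains the orbit of $w$, since otherwise \eqref{eq:stress} would show that $\varphi_v$ vanishes on $\M_\rho(B)$. Choose the representatives of $F$ in $K$, with $v$ and $w$ among them. By Step 1, all gains of $F$ lie in $\{1,s\}$.

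All values of $\omega$ on $X$ are multiples of $l$. So \eqref{eq:stress} gives a dependence among the equations for $s$-symmetric velocities of $F$ together with loops of gain $s$ at $v$ and $w$. By Theorem~\ref{thm:jkt}, this graph has a non-empty subgraph of deficiency at most $0$. Non-empty subgraphs of $F$ have deficiency at least $2$, so it contains both loops. Deleting them leaves the required $F'$, which is connected.

\smallskip\noindent\emph{Step 3.}
The graphs $C_e-e$, $F'$ and $C_f-f$ have deficiency $2$, and their non-empty subgraphs have deficiency at least $2$. The first and last each meet $F'$. By the modularity of $d$, their union has deficiency at most $2$. Now add $e$ and $f$. The resulting graph is connected and every edge has a lift in $K$, so it is a mirror graph by Step 1. The union is sparse and has no rotation gains, so its deficiency is exactly $2$, and the mirror graph has deficiency $0$.
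\end{proof}

\section{The characterisation and its consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:eps}, the $\eps$-motions of $(G,p)$ form a space of dimension $d(B)$. They are all trivial if and only if $B$ is tight. Assume that it is.

Let $\rho\in\{1,\tau,\rho_j\}$. The $\rho$-motions of $(G,p)$ are the elements of $\M_\rho(B)$ that satisfy every $e\notin B$. By Corollary~\ref{cor:tight}, $\M_\rho(B)$ has dimension $\dim\rho$, and it restricts isomorphically to $C_e-e$ whenever $d(C_e)=0$. We claim that the codimension of the condition imposed by $e$ is as follows.
\[
\begin{array}{l|ccc}
C_e&\rho=1&\rho=\tau&\rho=\rho_j\\ \hline
\text{balanced or near-balanced}&0&0&0\\
\text{any other cyclic circuit}&0&0&2\\
\text{mirror}&1&1&1\\
\text{dihedral}&1&1&2
\end{array}
\]
In the first row, the ends of a lift of $e$ lie in a subgraph of $\tilde B$ of deficiency $3$. This subgraph is independent, and hence infinitesimally rigid, so $e$ imposes no condition.

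For a cyclic circuit and $\rho\in\{1,\tau\}$, the $\rho$-motions that are trivial on each component of $\tilde C_e$ already have dimension $\dim\rho$. They are the rotations about the origin for $\rho=1$ and the translations for $\rho=\tau$. So again $e$ imposes no condition. The remaining entries are Theorem~\ref{thm:cyc}, Corollary~\ref{cor:mirror} and Theorem~\ref{thm:dih}.

Thus all $1$-motions and $\tau$-motions are trivial if and only if some $C_e$ is mirror or dihedral. There is no non-zero $\rho_j$-motion if and only if some edge imposes a condition of codimension $2$, or two mirror circuits impose different conditions. By Theorem~\ref{thm:mir}, the second possibility is (c). For $n=3$ there is no $\rho_j$. Together these statements give the theorem.
\end{proof}

\begin{rem}
The conditions can be checked in deterministic polynomial time. The matroid is induced by a submodular function, so $B$ and the circuits $C_e$ can be computed by submodular minimisation. Near-balance is tested by trying each vertex as the one to be split.

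For (c), choose $v,w$ as in the proof of Theorem~\ref{thm:mir}, and add loops of gain $s$ at $v$ and $w$ to $\tilde B/\{1,s\}$. A mirror subgraph of $B+e+f$ of deficiency $0$ makes this graph violate the counts of Theorem~\ref{thm:jkt}. Conversely, a violation makes $\varphi_v$ and $\varphi_w$ proportional on the $s$-symmetric motions of $\tilde B$, and hence on $\M_{\rho_j}(B)$. By Theorem~\ref{thm:mir}, condition (c) therefore holds for $e,f$ exactly when these counts are satisfied.
\end{rem}

\subsection{The sphere}
Central projection preserves infinitesimal rigidity of regular $\C_{nv}$-symmetric frameworks \cite[Corollary 3.4]{CNSW}. On the sphere, replacing the joints $\gamma x$ by their antipodes, for all reflections $\gamma$ and representatives $x$, preserves the rank and turns $\C_{nv}$ symmetry into $\mathcal D_n$ symmetry \cite[Theorem 5.6]{CNSW}. Hence we obtain the following.

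\begin{cor}
Let $n$ be an odd prime. Theorem~\ref{thm:main} also characterises the infinitesimally rigid regular frameworks on $\mathbb S^2$ with $\C_{nv}$ or $\mathcal D_n$ symmetry, where the group acts freely on the vertices. For $\mathcal D_n$, half-turns take the place of reflections.
\end{cor}

\subsection{A flexible circuit for $n=15$}\label{sec:15}
Theorem~\ref{thm:main} does not extend to all odd $n$. Let $n=15$, and take two vertices $x,y$ joined by edges with gains $1$ and $s$. Add a loop at $x$ whose gain is a rotation of order $5$, and a loop at $y$ whose gain is a rotation of order $3$. This is a circuit of deficiency $0$ whose gain group is all of $\C_{15v}$, so it satisfies condition (a). Nevertheless it has a non-trivial motion.

Identify both the plane and the real representation $\rho_4$ with $\CC$. Regard $u_x$ as the real-linear map $b\mapsto\langle b,u_x\rangle$. Let $d_1$ and $d_2$ be unit vectors along the bars $\{x,y\}$ and $\{x,sy\}$, and put
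\[
u_x(b)=d_1d_2\,\bar b,\qquad u_y(b)=\bar d_1d_2\,b.
\]
The rotation through $\theta$ multiplies $u_x$ by $e^{5i\theta}$ and $u_y$ by $e^{3i\theta}$, so both loops are preserved. Moreover $u_x(d_1)=d_2=u_y(d_1)$ and $u_x(d_2)=d_1=u_{sy}(d_2)$. Thus $u$ is a non-zero $\rho_4$-motion, and there are no trivial ones. In the cover, six pentagons and ten triangles all translate.

\section{Further work}

\noindent 1. \emph{Composite orders.} For composite $n$, a representation $\rho_j$ may agree with $\rho_0$ or $\rho_1$ on a proper subgroup, so counts for these subgroups are needed. In Section~\ref{sec:15}, $\rho_4$ agrees with $\rho_1$ on two subgroups through different identifications. We do not know whether all further exceptions for odd $n$ are of this kind.

\smallskip
\noindent 2. \emph{Polyhedral groups.} The change of coordinates in Section~\ref{sec:weights} does not use the structure of the group. It also makes sense on the sphere, with great circles in place of directions. It would be interesting to apply it to tetrahedral, octahedral and icosahedral symmetry.

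\smallskip
\noindent 3. \emph{Non-free actions.} Joints on a mirror line are not covered by Theorem~\ref{thm:main}. Three such joints can be collinear, so Lemma~\ref{lem:slider} would already need a different proof.

\begin{thebibliography}{99}

\bibitem{CNSW} K. Clinch, A. Nixon, B. Schulze and W. Whiteley, \emph{Pairing symmetries for Euclidean and spherical frameworks}, arXiv:1906.00578 (2019).

\bibitem{Edm} J. Edmonds, \emph{Minimum partition of a matroid into independent subsets}, Journal of Research of the National Bureau of Standards, 69B (1965) 67--72.

\bibitem{For} R. Forman, \emph{Determinants of Laplacians on graphs}, Topology, 32 (1993) 35--46.

\bibitem{Ik} R. Ikeshita, \emph{Infinitesimal rigidity of symmetric frameworks}, Master's thesis, University of Tokyo, 2015.

\bibitem{IT} R. Ikeshita and S. Tanigawa, \emph{Count matroids of group-labeled graphs}, Combinatorica, 38 (2018) 1101--1127.

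\bibitem{JKT} T. Jord\'an, V. Kaszanitzky and S. Tanigawa, \emph{Gain-sparsity and symmetry-forced rigidity in the plane}, Discrete and Computational Geometry, 55 (2016) 314--372.

\bibitem{KG} R. D. Kangwai and S. D. Guest, \emph{Symmetry-adapted equilibrium matrices}, International Journal of Solids and Structures, 37 (2000) 1525--1548.

\bibitem{Ken} R. Kenyon, \emph{Conformal invariance of loops in the double-dimer model}, Communications in Mathematical Physics, 326 (2014) 477--497.

\bibitem{Lam} G. Laman, \emph{On graphs and rigidity of plane skeletal structures}, Journal of Engineering Mathematics, 4 (1970) 331--340.

\bibitem{LS} A. La Porta and B. Schulze, \emph{Generic infinitesimal rigidity for rotational groups in the plane}, arXiv:2410.07931 (2024).

\bibitem{Lov} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in Combinatorial Surveys, Academic Press, 1977, 45--86.

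\bibitem{LY} L. Lov\'asz and Y. Yemini, \emph{On generic rigidity in the plane}, SIAM Journal on Algebraic and Discrete Methods, 3 (1982) 91--98.

\bibitem{MT} J. Malestein and L. Theran, \emph{Frameworks with forced symmetry I: reflections and rotations}, Discrete and Computational Geometry, 54 (2015) 339--367.

\bibitem{PG} H. Pollaczek-Geiringer, \emph{\"Uber die Gliederung ebener Fachwerke}, Zeitschrift f\"ur Angewandte Mathematik und Mechanik, 7 (1927) 58--72.

\bibitem{Sch} B. Schulze, \emph{Block-diagonalized rigidity matrices of symmetric frameworks and applications}, arXiv:0906.3377 (2009).

\bibitem{ST} B. Schulze and S. Tanigawa, \emph{Infinitesimal rigidity of symmetric bar-joint frameworks}, SIAM Journal on Discrete Mathematics, 29 (2015) 1259--1286.

\bibitem{StT} H. M. Stark and A. A. Terras, \emph{Zeta functions of finite graphs and coverings, Part II}, Advances in Mathematics, 154 (2000) 132--195.

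\bibitem{Tan} S. Tanigawa, \emph{Matroids of gain graphs in applied discrete geometry}, Transactions of the American Mathematical Society, 367 (2015) 8597--8641.

\bibitem{TW} T.-S. Tay and W. Whiteley, \emph{Generating isostatic frameworks}, Structural Topology, 11 (1985) 21--69.

\end{thebibliography}

\end{document}
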